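\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\XX}{\mathcal{X}_K}
\newcommand{\Xsm}{\mathcal{X}_K^{\mathrm{sm}}}
\newcommand{\WA}{\underline{\omega}_{\mathcal{A}}}
\newcommand{\WX}{\omega_{\mathcal{X}_K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\Pet}{\mathrm{Pet}}
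\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{A short proof of the explicit Kodaira--Spencer formula\\ over PEL Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On integral models of PEL Shimura varieties of types A and C, Guo constructed a morphism from a power of the Hodge line bundle to a power of the dualizing sheaf, computed its divisor, and proved that it is an isometry. We give a shorter proof under the same hypotheses, treating both types together. We write the morphism as a product of Gram determinants indexed by the edges of a regular graph. Its divisor and its norm can then be read off one edge at a time.
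\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a short proof of the main theorems of Guo \cite[Theorems 1.1 and 1.2]{Guo}. They describe a determinant of the Kodaira--Spencer map on a PEL Shimura variety, and each has an integral part and a metric part. The integral part gives its order of vanishing along the components of the special fibers. The metric part says that it matches the Faltings metric with the Petersson metric.

Yuan \cite{Yuan} proved this for quaternionic Shimura curves over $\QQ$. Guo treated Hilbert--Siegel and twisted Hilbert modular varieties in \cite{GuoH}, and the general case in \cite{Guo}, where it is applied to modular heights. The statement below is Guo's. Our contribution is the proof, which reduces the general case to determinants of the kind that occur for a curve.

\subsection{Main results}\label{sec main}
Let $(B,*,V,\langle\cdot,\cdot\rangle,h)$ be a PEL datum with similitude group $G$, where $B$ is a division algebra of degree $n$ over its center $F$. Let $F^+\subset F$ be the fixed field of $*$, put $g=[F^+:\QQ]$, and write $\dim_{F^+}V=2rn$. We consider two cases. In \emph{type C}, $F=F^+$ and $B_\RR\cong\M_n(\RR)^g$; then $n\le2$. In \emph{type A}, $F$ is a CM field, and we assume that $V$ has signature $(r/2,r/2)$ at every archimedean place. The reflex field is $\QQ$ in both cases. Put
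\begin{equation*}
(s,k)=\begin{cases}(r,\ r+1)&\text{in type C},\\ (r/2,\ r/2)&\text{in type A},\end{cases}
\qquad q=\frac{rk}{2},\qquad l=grn.
\end{equation*}

Let $\CO_B$ be a $*$-stable maximal order, and let $L\subset V$ be a self-dual lattice which is free over $\CO_B$. Let $K=\prod_pK_p$ be a sufficiently small level stabilizing $L\otimes\widehat\ZZ$. Let $N$ be $2|\disc(F)|$ times the product of the primes at which $K_p$ is not the full stabilizer of $L\otimes\ZZ_p$. As in \cite{Guo}, the primes below the nonsplit places of $B$ are assumed to be unramified in $F$, and the odd ones are assumed not to divide $N$.

The Shimura variety $X_K$ has dimension $gq$. It has a normal integral model $\XX$ over $\ZZ[1/N]$, recalled in Section \ref{sec model}, with relative dualizing sheaf $\WX$. This model carries an abelian scheme $\pi:\CA\to\XX$ of relative dimension $l$, with a principal polarization $\lambda$ and an $\CO_B$-action $\iota$. Write
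\begin{equation*}
E=\pi_*\Omega_{\CA/\XX},\qquad \WA=\det E.
\end{equation*}
We let $b\in\CO_B$ act on $E$ as pull-back by $\iota(b^*)$. This is a left action. For an embedding $\tau$ of $F$ in a field, we put $\bar\tau=\tau\circ*$, so that $\bar\tau=\tau$ in type C.

The Faltings metric on $\WA$ and the Petersson metric on $\WX$ are given by
\begin{equation*}
\|\alpha\|_\Fal^2=\frac1{(2\pi)^l}\left|\int_{\CA_o(\CC)}\alpha\wedge\bar\alpha\right|,
\qquad
\|\de T\|_\Pet=2^{gq}\prod_{j=1}^g\det(Y_j)^{q/s}.
\end{equation*}
Here $o$ is a complex point. The symmetric domain is a product of $g$ Siegel or Hermitian upper half-spaces of $s\times s$ matrices $T_j$, with imaginary parts $Y_j$, and $\de T$ is the wedge product of the differentials of their independent entries; see Section \ref{sec domain}. We also need the constant line bundle
\begin{equation}\label{eq C}
\mathcal C=\Bigl(\det\nolimits_\ZZ\CO_{F^+}\Bigr)^{\otimes nq}\otimes
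\Nm_{F^+/\QQ}\Bigl(\det\nolimits_{\CO_{F^+}}\CO_F\Bigr)^{\otimes ns(s+1)/2},
\end{equation}
where the second factor is present only in type A. It is pulled back to $\XX$ and metrized by the determinants of the trace forms.

It remains to define a vertical divisor. Let $Z$ be an irreducible component of the fiber at $p\nmid N$, and let $R_Z$ be the completed strict henselization of the local ring of $\XX$ at the generic point of $Z$. An embedding $\tau:F\to\Frac R_Z$ induces a place $v\mid p$. Write $B_v=\M_{n_v}(\Delta_v)$, where $\Delta_v$ is a division algebra of degree $d=n/n_v$. The $\tau$-factor of $\CO_B\otimes R_Z$ has $d$ indecomposable lattices $P_1,\dots,P_d$ up to isomorphism (Lemma \ref{lem lattices}); under Morita equivalence they are the column modules of \cite{Guo}. Let $m_i$ be the multiplicity of $P_i$ in the $\tau$-part of $E\otimes R_Z$. Put $e_\tau=0$ if $B_v$ is split, and otherwise
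\begin{equation}\label{eq etau}
e_\tau=\begin{cases}
\binom{m_1+1}2+\binom{m_2+1}2&\text{in type C, if $\ord_v\disc(*)$ is odd},\\[1mm]
r^2/4&\text{in type C, if $\ord_v\disc(*)$ is even},\\[1mm]
\dfrac{(n-2n_v)r^2}{8}+\dfrac n2\displaystyle\sum_{i=1}^dm_i^2&\text{in type A}.
\end{cases}
\end{equation}
Here $\disc(*)$ is the discriminant of the orthogonal involution. Let $e_Z$ be the sum of the $e_\tau$, with one $\tau$ from each set $\{\tau,\bar\tau\}$, and put $D=\sum_Ze_ZZ$.

\begin{theorem}[Guo]\label{thm main}
Let $k=r+1$ in type C and $k=r/2$ in type A. The divisor $D$ is effective, and the Kodaira--Spencer map induces a canonical injection
\begin{equation*}
\psi:\WA^{\otimes k}\otimes\mathcal C^{-1}\longrightarrow(\WX^{\otimes n})^{\vee\vee}
\end{equation*}
with the following properties.
\begin{enumerate}[(1)]
\item The image of $\psi$ is $(\WX^{\otimes n}\otimes\CO_{\XX}(-D))^{\vee\vee}$.
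\item On $X_K(\CC)$, $\psi$ is an isometry, where the source has the Faltings and trace metrics and the target has the Petersson metric.
\end{enumerate}
\end{theorem}

\subsection{Idea of the proof and organization}
The Kodaira--Spencer map is a symmetric pairing $\kappa:E\otimes E\to\Omega$ with values in the cotangent bundle. Locally, split $E$ into $\CO_B$-stable summands $E_u$ of rank $n$, and join $u$ to $w$ when $\kappa(E_u\otimes E_w)\neq0$. We show that $\Omega$ is a direct sum of lines $\Omega_{uw}$, one for each edge, and that every vertex has degree $k$. Each edge has a Gram determinant
\begin{equation*}
\det E_u\otimes\det E_w\longrightarrow\Omega_{uw}^{\otimes n},
\end{equation*}
and $\psi$ is the product of these. It does not depend on the splitting, so we may adapt the splitting to the place under study. At a finite place, the order of a Gram determinant is $n_v$ times a number of steps in a lattice chain. At a complex point, every Gram matrix can be made equal to $\pm(2\pi i)^{-1}$ times the identity.

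Three parts of the proof in \cite{Guo} become unnecessary.
\begin{enumerate}[(1)]
\item There the integral cotangent module is found, separately in each type, from Grothendieck--Messing theory and charts of the local model. We use the surjectivity of $\kappa$ and a count of ranks.
\item There the order of $\psi$ is found by comparing determinant lattices, after putting the involution in normal form in type C. Here all cases follow from the single formula \eqref{eq edge}.
\item There the metrics are compared through \v Cech cocycles and volumes of period lattices. We differentiate a linear function and evaluate at one point.
\end{enumerate}

Several ideas come from earlier work. For a quaternionic curve the graph is a single loop and $\psi$ is the map of \cite{Yuan}; finding its order from a generator of a rank one module of homomorphisms is the method of \cite[Section 3.2]{Yuan}. The reduction to codimension one, the use of the lattices $P_i$, and the sign computation which accounts for $\mathcal C$ appear in \cite{Guo}. Computing the Kodaira--Spencer map by the Gauss--Manin connection goes back to Griffiths and Katz; see \cite{Katz}. We use no result of \cite{Guo,GuoH,Yuan}. Like \cite{Guo}, we take the basic geometry of $\XX$ from the theory of local models.

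Section \ref{sec Sh} recalls the symmetric domain and the integral model. In Section \ref{sec KS} we construct $\psi$ and prove part (1) of the theorem. Part (2) is proved in Section \ref{sec metric}.

\section{PEL Shimura varieties and their integral models}\label{sec Sh}
This section fixes coordinates and records the known facts about $\XX$ that we use.

\subsection{The symmetric domain}\label{sec domain}
We recall the usual matrix coordinates (cf.\ \cite[Chapter 9]{BL}), centered at a given point $o\in X_K(\CC)$. Let $\theta$ be the Riemann form of $\lambda$ on $V_o=H_1(\CA_o,\RR)$. The universal cover $X^+$ of the component of $o$ is the space of $B$-linear complex structures on $V_o$ polarized by $\theta$.

The algebra $(B_\RR,*)$ is a product of real or complex matrix algebras with the conjugate transpose. Hence for $\tau:F\to\CC$ we can choose representations $\rho_\tau:B\to\M_n(\CC)$, of central character $\bar\tau$, with $\rho_\tau(b^*)=\overline{\rho_\tau(b)}{}^\top$ and $\rho_{\bar\tau}=\overline{\rho_\tau}$. With the complex structure at $o$, the space $V_o$ is positive definite Hermitian and $b^*$ is adjoint to $b$. So $V_o$ is an orthogonal sum of $s$ copies of each $\rho_\tau$. In other words, it has complex linear coordinates, arranged in $n\times s$ matrices $\zeta_\tau$, such that
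\begin{equation}\label{eq unitary}
\zeta_\tau\circ b=\rho_\tau(b)\zeta_\tau,\qquad
\theta=\frac i2\sum_{\tau,\mu,a}\zeta_{\tau,\mu a}\wedge\overline{\zeta_{\tau,\mu a}}.
\end{equation}
The sign convention for $\theta$ will not matter. Define matrices $x_\tau,y_\tau$ of $\RR$-linear forms by $\zeta_\tau=y_\tau+ix_\tau$ and $\overline{\zeta_{\bar\tau}}=y_\tau-ix_\tau$. Their entries form a basis of $\Hom_\RR(V_o,\CC)$, and
\begin{equation}\label{eq darboux}
x_{\bar\tau}=\overline{x_\tau},\qquad y_{\bar\tau}=\overline{y_\tau},\qquad
\theta=\sum_{\tau,\mu,a}y_{\tau,\mu a}\wedge x_{\bar\tau,\mu a}.
\end{equation}
In these coordinates, a point of $X^+$ is the complex structure whose holomorphic linear forms are spanned by the entries of
\begin{equation}\label{eq z}
z_\tau=y_\tau+x_\tau T_\tau,
\end{equation}
for a family of matrices $T_\tau\in\M_s(\CC)$ satisfying the Riemann relations
\begin{equation*}
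T_{\bar\tau}=T_\tau^\top,\qquad Y_\tau:=\frac1{2i}\bigl(T_\tau-\overline{T_\tau}{}^\top\bigr)>0.
\end{equation*}
Taking one $\tau$ from each set $\{\tau,\bar\tau\}$ gives the coordinates $T_j$ of Section \ref{sec main}. Other choices change them by the usual fractional linear transformations, transpositions and permutations, all of which preserve the Petersson metric. The point $o$ is $T_\tau=iI_s$, so
\begin{equation}\label{eq pet}
\|\de T\|_\Pet=2^{gq}\quad\text{at }o.
\end{equation}

\subsection{Moduli interpretation and integral model}\label{sec model}
Let $p\nmid N$. For $v\mid p$, write $\CO_{B_v}=\M_{n_v}(\CO_{\Delta_v})$ and let $\Pi_v$ be a uniformizer of $\Delta_v$. The lattices $\bigoplus_{v\mid p}\Pi_v^{j_v}L_v$ form a self-dual multichain. They are the translates of $L_p=L\otimes\ZZ_p$ by the elements $b\in B^\times$ normalizing $\CO_B\otimes\ZZ_p$.

The moduli scheme of Rapoport and Zink \cite[Definitions 6.5 and 6.9]{RZ} classifies abelian schemes with $\CO_B$-action, indexed by these lattices and satisfying the determinant condition. They come with transition isogenies, periodicity isomorphisms between the members at $L_p$ and $bL_p$, a polarization, and a level structure prime to $p$. The variety $X_K$ is open and closed in the generic fiber. Over $\ZZ_{(p)}$, the model $\XX$ is its schematic closure, and $\CA$ is the member at $L_p$.

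\begin{proposition}\label{prop model}
\begin{enumerate}[(1)]
\item The flat $\ZZ[1/N]$-scheme $\XX$ is normal and Cohen--Macaulay, and its fibers are reduced.
\item \'Etale locally on $\XX\otimes\ZZ_p$, the $\CO_B$-module $H_1^\dR(\CA)$ is isomorphic to $L\otimes\CO_{\XX}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) is contained in \cite[Theorem 2.2]{Pap}, which builds on \cite[Chapter 3]{RZ}; see also \cite[Section 2.2]{Har}.

For (1) we use \cite[Theorem 0.2 and the paragraph after it]{PZ}, which extends work of G\"ortz \cite{Go1,Go2}. It assumes that $p$ is odd, that $G$ is connected and splits over a tame extension of $\QQ_p$, and that the stabilizer of the multichain is parahoric. It asserts that the flat closure of the generic fiber of the moduli scheme is normal, has reduced special fiber, and is \'etale locally isomorphic to the Pappas--Zhu local model. That local model is Cohen--Macaulay when $p\nmid2|\pi_1(G_{\mathrm{der}})|$, by \cite[Theorem 2.1 and Remark 2.2]{HR}.

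In types A and C, the group $G$ is connected and $G_{\mathrm{der}}$ is simply connected \cite[Section 7]{Kot}. Since $p\nmid\disc(F)$, it splits over an unramified extension. So the target of the Kottwitz homomorphism is torsion free, and this homomorphism vanishes on the stabilizer, which is therefore parahoric \cite{HRa}. Thus the hypotheses hold. By normality, $\XX$ is open and closed in the flat closure.
\end{proof}

It follows that the smooth locus $\Xsm$ contains the generic point of each component $Z$ of the fiber at $p$, and that $R_Z$ is a discrete valuation ring with uniformizer $p$. The sheaf $\WX$ is reflexive of rank one. On $\Xsm$ it equals $\det\Omega$, where $\Omega=\Omega_{\Xsm/\ZZ[1/N]}$.

\section{The Kodaira--Spencer map and its integral image}\label{sec KS}
We first split the cotangent bundle into lines. We then define $\psi$ and compute its divisor. The linear dual $M^\vee$ of a left $\CO_B$-module is made a left module by $(bf)(\beta)=f(b^*\beta)$.

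\subsection{The Kodaira--Spencer pairing}
Over $\Xsm$, the sequence $0\to\pi^*\Omega\to\Omega_{\CA/\ZZ[1/N]}\to\Omega_{\CA/\XX}\to0$ has a connecting morphism
\begin{equation}\label{eq connecting}
E\longrightarrow R^1\pi_*\CO_\CA\otimes\Omega=\Lie(\CA^t)\otimes\Omega.
\end{equation}
Identifying $\Lie(\CA^t)$ with $\Lie(\CA)=E^\vee$ by $\lambda$, we obtain a pairing $\kappa:E\otimes E\to\Omega$.

\begin{lemma}\label{lem onto}
The map $\kappa$ is surjective, and for $b\in\CO_B$ it satisfies
\begin{equation}\label{eq relations}
\kappa(\beta,\beta')=\kappa(\beta',\beta),\qquad \kappa(b\beta,\beta')=\kappa(\beta,b^*\beta').
\end{equation}
\end{lemma}

\begin{proof}
The connecting morphism commutes with endomorphisms of $\CA$, and $\iota(b)^t\lambda=\lambda\iota(b^*)$. This gives the second identity.

On the moduli stack $\mathcal M$ of principally polarized abelian schemes of dimension $l$, the same pairing is symmetric and induces an isomorphism $\Sym^2E\cong\Omega_{\mathcal M/\ZZ}$ \cite[III.9]{FC}. Let $f:\Xsm\to\mathcal M$ classify $(\CA,\lambda)$. Then $\kappa$ is the pull-back of that pairing followed by $f^*\Omega_{\mathcal M/\ZZ}\to\Omega$. So $\kappa$ is symmetric, and it suffices to show that $f$ is injective on tangent spaces.

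Consider a first-order deformation of a geometric point in which $\CA$ stays constant. By the periodicity isomorphisms, every member of the multichain stays constant. The remaining data are homomorphisms of abelian schemes and an \'etale level structure, which are rigid. Hence the deformation is trivial.
\end{proof}

By a \emph{split point} we mean a morphism $\Spec R\to\Xsm$, where $R$ is a normal local domain of characteristic zero, possibly a field, and $B\otimes_\QQ\Frac R$ is a product of copies of $\M_n(\Frac R)$. We keep the names $E$ and $\Omega$ for the pull-backs to $R$. Then $E=\bigoplus_\tau E_\tau$, where $\tau$ runs over the embeddings $F\to\Frac R$, and each $E_\tau$ has rank $ns$ by the determinant condition. A \emph{splitting} is a decomposition
\begin{equation*}
E_\tau=E_{(\tau,1)}\oplus\dots\oplus E_{(\tau,s)}\qquad\text{for each }\tau
\end{equation*}
into $\CO_B$-stable free $R$-modules of rank $n$. Splittings exist when $R$ is a field.

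Form the graph whose vertices are the $gr$ pairs $(\tau,a)$, with one edge between $(\tau,a)$ and $(\bar\tau,a')$ for all $\tau,a,a'$. In type A it consists of $g$ complete bipartite graphs on $s+s$ vertices. In type C it consists of $g$ complete graphs on $r$ vertices, with a loop at each vertex. In both cases \emph{there are $gq$ edges, and every vertex has degree $k$}, a loop counting twice. We write $uw$ for the edge with ends $u$ and $w$.

\begin{lemma}\label{lem lines}
Given a splitting, the modules $\Omega_{uw}=\kappa(E_u\otimes E_w)$ attached to the edges are free of rank one, and
\begin{equation*}
\Omega=\bigoplus_{uw}\Omega_{uw}.
\end{equation*}
If $R$ is a field, then the pairings $E_u\times E_w\to\Omega_{uw}$ are perfect, and $\Aut_{B\otimes R}(E)$ acts on $\Omega$ so that $\kappa$ is equivariant.
\end{lemma}

\begin{proof}
First let $R$ be a field. Let $\Omega'$ be the quotient of $E\otimes E$ by the relations \eqref{eq relations}. The group $\Aut_{B\otimes R}(E)$ acts on it. For any two vertices $u,w$, the dual of the image of $E_u\otimes E_w$ in $\Omega'$ embeds in $\Hom_{B\otimes R}(E_u,E_w^\vee)$. By Schur's lemma, this space has dimension one if $uw$ is an edge, and is zero otherwise. So $\Omega'$ is a sum of $gq$ subspaces of dimension at most one. By Lemma \ref{lem onto} it maps onto $\Omega$, which has dimension $gq$. Hence $\Omega'=\Omega$, these subspaces are lines, and their sum is direct. Each edge gives a nonzero map $E_u\to E_w^\vee$ of simple modules, so its pairing is perfect.

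For general $R$, the submodules $\kappa(E_u\otimes E_w)$ generate $\Omega$ by Lemma \ref{lem onto}. Since $\Omega$ is torsion free, the case of $\Frac R$ shows that they vanish for non-edges and that their sum is direct. So each $\Omega_{uw}$ is a direct summand of rank one, and is free.
\end{proof}

\subsection{Morphism between line bundles}
A \emph{frame} at a split point consists of
\begin{enumerate}[(a)]
\item an ordered list $\tau_1,\dots,\tau_g$ containing one element of each set $\{\tau,\bar\tau\}$;
\item a splitting;
\item a basis $\beta_{u,1},\dots,\beta_{u,n}$ of each $E_u$ and a generator $\eta_{uw}$ of each $\Omega_{uw}$.
\end{enumerate}
Order the vertices $(\tau,a)$ first by $\tau$, following the list $\tau_1,\bar\tau_1,\dots,\tau_g,\bar\tau_g$ without repetitions, and then by $a$. Order the edges from $(\tau_j,a)$ to $(\bar\tau_j,a')$ lexicographically by $(j,a,a')$, with $a\le a'$ in type C. Put
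\begin{equation*}
\alpha=\bigwedge_u(\beta_{u,1}\wedge\dots\wedge\beta_{u,n}),\qquad
\eta=\bigwedge_{uw}\eta_{uw},\qquad
c_{uw}=\det\left(\frac{\kappa(\beta_{u,\mu},\beta_{w,\nu})}{\eta_{uw}}\right)_{1\le\mu,\nu\le n}.
\end{equation*}
By the symmetry of $\kappa$, the element $c_{uw}\in R$ does not depend on the order of $u$ and $w$. Let $\sigma_j=\tau_j|_{F^+}$, and denote by $1_\sigma$ and $1_\tau$ the primitive idempotents of $\CO_{F^+}\otimes R$ and $\CO_F\otimes R$. By \eqref{eq C}, the module $\mathcal C\otimes R$ is generated by
\begin{equation*}
t=(1_{\sigma_1}\wedge\dots\wedge1_{\sigma_g})^{\otimes nq}\otimes\bigotimes_j(1_{\tau_j}\wedge1_{\bar\tau_j})^{\otimes ns(s+1)/2},
\end{equation*}
where the second factor again occurs only in type A. The idempotents are orthonormal for the trace forms, so $\|t\|=1$ when $R=\CC$.

\begin{proposition}\label{prop psi}
There is a unique isomorphism $\psi:\WA^{\otimes k}\otimes\mathcal C^{-1}\to(\det\Omega)^{\otimes n}$ on $X_K$ such that, for every frame at every field-valued split point,
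\begin{equation}\label{eq psi}
\psi(\alpha^{\otimes k}\otimes t^{-1})=\Bigl(\prod_{uw}c_{uw}\Bigr)\,\eta^{\otimes n}.
\end{equation}
\end{proposition}

\begin{proof}
Over a field $R$, formula \eqref{eq psi} defines an isomorphism by Lemma \ref{lem lines}. We check that it does not depend on the frame.

\emph{Choice (c).} A change of basis of $E_u$ with determinant $\delta$ multiplies both sides by $\delta^k$, because $u$ has degree $k$. Rescaling $\eta_{uw}$ does not change $c_{uw}\eta_{uw}^{\otimes n}$.

\emph{Choice (b).} Any two splittings differ by an element $\gamma$ of $\Aut_{B\otimes R}(E)\cong\prod_\tau\GL_s(R)$. Transport the frame by $\gamma$, acting on both $E$ and $\Omega$. The $c_{uw}$ do not change, so the map \eqref{eq psi} is multiplied by the character
\begin{equation*}
\chi(\gamma)=\det(\gamma\mid\Omega)^n\det(\gamma\mid E)^{-k}.
\end{equation*}
Diagonal matrices preserve the splitting, so $\chi$ is trivial on them by the previous paragraph. Diagonal matrices and commutators generate $\GL_s(R)$, so $\chi=1$.

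\emph{Choice (a).} Exchanging $\tau_j$ and $\tau_{j+1}$ swaps two blocks of $nr$ factors in $\alpha$ and two blocks of $q$ factors in $\eta$. It multiplies $\alpha^{\otimes k}$, $\eta^{\otimes n}$ and $t$ by
\begin{equation*}
(-1)^{nrk}=1,\qquad(-1)^{nq},\qquad(-1)^{nq}.
\end{equation*}
In type A, replacing $\tau_j$ by $\bar\tau_j$ swaps two blocks of $ns$ factors in $\alpha$ and transposes an $s\times s$ array of factors in $\eta$. The three signs are then
\begin{equation*}
(-1)^{ns^2},\qquad(-1)^{ns(s-1)/2},\qquad(-1)^{ns(s+1)/2}.
\end{equation*}
In both cases their product is $1$.

On $X_K\otimes\overline\QQ$, each $E_\tau$ is the tensor product of the simple $\M_n(\overline\QQ)$-module with a vector bundle. So frames exist Zariski locally, and \eqref{eq psi} defines local isomorphisms. By the independence just proved, they agree on overlaps and are Galois invariant. They therefore glue and descend to $X_K$. Uniqueness holds because $X_K$ is reduced.
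\end{proof}

\begin{remark}
This is the morphism of \cite[Section 3.1]{Guo}, up to the overall sign fixed by the ordering conventions. Indeed, write $E_\tau=R^n\otimes U_\tau$, and let $Q_\tau$ be the matrix of the pairing that $*$ induces between the standard modules for $\tau$ and $\bar\tau$. Bases of the $U_\tau$ give a frame in which the Gram matrices are the $Q_\tau$. Then \eqref{eq psi} is multiplication by $\prod_j(\det Q_{\tau_j})^q$, which is the definition used there.
\end{remark}

\subsection{Image over the integral model}
Fix a component $Z$ of the fiber at $p\nmid N$ and put $R=R_Z$. This is a split point, since $F$ is unramified at $p$ and $R$ is complete with separably closed residue field.

Fix an embedding $\tau$, with $v$, $n_v$ and $d$ as in Section \ref{sec main}, and let $\Lambda=\CO_{B_v}\otimes_{\CO_{F_v}}R$ be the $\tau$-factor of $\CO_B\otimes R$. By \cite[Section 14]{Re}, the algebra $\Delta_v$ has a uniformizer $\Pi$ with $\Pi^d=p$, its residue field has degree $d$ over that of $F_v$, and conjugation by $\Pi$ generates the Galois group of this residue extension. Hence
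\begin{equation}\label{eq radical}
\Lambda/\Pi\Lambda\cong\M_{n_v}(R/pR)^d,
\end{equation}
and conjugation by $\Pi$ permutes the $d$ factors cyclically. Lift a primitive idempotent to an idempotent $\varepsilon\in\Lambda$, and put $P_i=\Pi^{-i}\Lambda\varepsilon$ for $i\in\ZZ$. This is an increasing chain with $P_{i-d}=pP_i$. Each $P_i\cong\Lambda(\Pi^{-i}\varepsilon\Pi^i)$ is projective. As $i$ runs modulo $d$, the quotients $P_i/P_{i-1}=P_i/\Pi P_i$ are the $d$ distinct simple modules of \eqref{eq radical}. Each has length $n_v$ over $R$, so $P_i$ has rank $n$.

Write $[j]$ for the residue of $j$ modulo $d$ in $\{0,\dots,d-1\}$. The following facts about hereditary orders are standard (cf.\ \cite[Section 39]{Re}).

\begin{lemma}\label{lem lattices}
\begin{enumerate}[(1)]
\item A $\Lambda$-module $M$ which is finite and free over $R$ is a direct sum of copies of $P_1,\dots,P_d$, with unique multiplicities. If $M$ is free over $\Lambda$, the $d$ multiplicities are equal.
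\item If a $\Lambda$-linear map $f:P_i\to P_j$ is not divisible by $p$, then its cokernel has length $n_v[j-i]$ over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq radical}, $M/\Pi M\cong\bigoplus_i(P_i/\Pi P_i)^{a_i}$ for unique integers $a_i$, which are all equal if $M$ is free. Lift this isomorphism to a map $\bigoplus_iP_i^{a_i}\to M$. The map is onto by Nakayama's lemma. Since $\Pi^d=p$, both sides have rank $d\dim(M/\Pi M)$, so it is an isomorphism.

(2) Let $i'$ be minimal with $f(P_i)\subset P_{i'}$. Then $j-d<i'\le j$, and $P_i$ maps onto the simple module $P_{i'}/\Pi P_{i'}$. So $i'\equiv i\pmod d$, and $f(P_i)=P_{i'}$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
By Lemma \ref{lem lattices}(1) there is a splitting over $R$, and by Lemma \ref{lem lines} it extends to a frame over $R$. Then $\alpha$, $t$ and $\eta$ are integral generators, so \eqref{eq psi} gives
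\begin{equation*}
\ord_Z(\psi)=\sum_{uw}\ord(c_{uw})\ge0.
\end{equation*}
Let $u=(\tau,a)$ and $w=(\bar\tau,a')$. The pairing $\kappa/\eta_{uw}:E_u\otimes E_w\to R$ is onto. It therefore defines a $\Lambda$-linear map $E_u\to E_w^\vee$ which is not divisible by $p$, and whose determinant is $c_{uw}$. By Lemma \ref{lem lattices}(2),
\begin{equation}\label{eq edge}
\ord(c_{uw})=n_v[j-i]\qquad\text{if }E_u\cong P_i\text{ and }E_w^\vee\cong P_j.
\end{equation}

We show that these orders, over the edges belonging to $\{\tau,\bar\tau\}$, add up to $e_\tau$. They are all zero if $d=1$, so assume $d>1$. Let $m_j$ and $m_j'$ be the multiplicities of $P_j$ in $E_\tau$ and $(E_{\bar\tau})^\vee$. The polarization puts the Hodge sequence in the form
\begin{equation*}
0\longrightarrow E_\tau\longrightarrow H_1^\dR(\CA)_\tau\longrightarrow(E_{\bar\tau})^\vee\longrightarrow0.
\end{equation*}
The last term is projective over $\Lambda$, and the middle term is free over $\Lambda$ by Proposition \ref{prop model}(2). As $\sum_jm_j=\sum_jm_j'=s$, Lemma \ref{lem lattices}(1) gives
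\begin{equation}\label{eq mult}
m_j+m_j'=2s/d.
\end{equation}

\emph{Type A.} We have $\sum_j[j-i]=d(d-1)/2$, and $[j-i]+[i-j]=d$ for $i\not\equiv j$. So the sum is
\begin{align*}
n_v\sum_{i,j}m_i\Bigl(\frac{2s}d-m_j\Bigr)[j-i]
&=n_v\Bigl(s^2(d-1)-\frac d2\Bigl(s^2-\sum_im_i^2\Bigr)\Bigr)\\
&=\frac{(n-2n_v)r^2}8+\frac n2\sum_im_i^2.
\end{align*}

\emph{Type C.} Here $n=d=2$ and $n_v=1$. The involution is adjoint to a symmetric bilinear form on $P_i[1/p]$. Scale the form so that it gives a map $P_i\to P_i^\vee$ not divisible by $p$. The determinant of this map is $\disc(*)$, up to sign and squares. By Lemma \ref{lem lattices}(2), duality thus exchanges $P_1$ and $P_2$ if $\ord_v\disc(*)$ is odd, and fixes both if it is even.

In the odd case, \eqref{eq edge} equals $1$ when $E_u\cong E_w$ and $0$ otherwise. Including loops, there are $\binom{m_1+1}2+\binom{m_2+1}2$ edges of the first kind. In the even case, \eqref{eq edge} equals $1$ when $E_u\not\cong E_w$ and $0$ otherwise, so the sum is $m_1m_2$. In this case $m_j'=m_j$, so \eqref{eq mult} gives $m_1=m_2=r/2$, and the sum is $r^2/4$.

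These are the values in \eqref{eq etau}, so $\ord_Z(\psi)=e_Z$. Since $\psi$ is an isomorphism on $X_K$, its divisor on $\XX$ is $D$, and $D\geq0$. On a normal scheme, a rational map between reflexive sheaves of rank one is an isomorphism as soon as it is one at every point of codimension one. Hence $\psi$ extends to an isomorphism from $\WA^{\otimes k}\otimes\mathcal C^{-1}$ onto the subsheaf $(\WX^{\otimes n}\otimes\CO_{\XX}(-D))^{\vee\vee}$ of $(\WX^{\otimes n})^{\vee\vee}$.
\end{proof}

\section{Comparison of the metrics}\label{sec metric}
Fix $o\in X_K(\CC)$ and use the notation of Section \ref{sec domain}. We express $\kappa$ by differentiation on $X^+$, and then evaluate \eqref{eq psi} at $o$.

\subsection{The pairing over the symmetric domain}
Over $X^+$, the bundle $H^1_\dR(\CA)$ is the constant bundle with fiber $\Hom_\RR(V_o,\CC)$. The Gauss--Manin connection $\nabla$ is ordinary differentiation, and $E$ is the subbundle of holomorphic linear forms. Let $\theta^\vee$ be the complex bilinear form on $\Hom_\RR(V_o,\CC)$ determined by $\theta^\vee(\theta(\xi,\cdot),\beta)=\beta(\xi)$ for $\xi\in V_o$. The subbundle $E$ is isotropic for $\theta^\vee$.

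\begin{lemma}\label{lem GM}
For local holomorphic sections $\beta,\beta'$ of $E$,
\begin{equation*}
\kappa(\beta,\beta')=\pm\frac1{2\pi i}\,\theta^\vee(\nabla\beta,\beta'),
\end{equation*}
with a sign that depends only on conventions.
\end{lemma}

\begin{proof}
We use two classical facts. First, the connecting morphism \eqref{eq connecting} is $\nabla$ followed by the projection to $H^1_\dR(\CA)/E=R^1\pi_*\CO_\CA$ \cite[Section 1.4]{Katz}. Second, on each fiber, $\lambda$ sends the class of $\xi\in V_o$ to the flat line bundle with character $\exp(2\pi i\,\theta(\xi,\cdot))$ \cite[Section 9]{Mum}. So the differential of $\lambda$ sends $\xi$ to the class of $\pm2\pi i\,\theta(\xi,\cdot)$ modulo $E$.

Let $\partial$ be a tangent vector of $X^+$, and let $\xi$ be the vector in the Lie algebra of the fiber such that $\kappa(\beta,\beta')(\partial)=\beta'(\xi)$ for all $\beta'$. The two facts give $\nabla_\partial\beta\equiv\pm2\pi i\,\theta(\xi,\cdot)$ modulo $E$. Now apply $\theta^\vee(\cdot,\beta')$, which vanishes on $E$.
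\end{proof}

\subsection{The isometry}
\begin{proof}[Proof of Theorem \ref{thm main}(2)]
The entries of the $a$-th column of $z_\tau$ span a $B$-stable subbundle $E_{(\tau,a)}$ of $E_\tau$. This gives a splitting, together with bases. By \eqref{eq z} we have $\nabla z_\tau=x_\tau\,\de T_\tau$. By \eqref{eq darboux}, $\theta^\vee(x_{\tau,\mu a},\beta')$ is the coefficient of $y_{\bar\tau,\mu a}$ in $\beta'$. So Lemma \ref{lem GM} gives
\begin{equation*}
\kappa(z_{\tau,\mu a},z_{\bar\tau,\nu a'})=\pm\frac{\delta_{\mu\nu}}{2\pi i}\,\de T_{\tau,a'a}.
\end{equation*}
For the edge from $u=(\tau,a)$ to $w=(\bar\tau,a')$, take $\eta_{uw}=\de T_{\tau,a'a}$. Then $c_{uw}=\pm(2\pi i)^{-n}$ and $\eta=\pm\de T$. There are $gq$ edges, so \eqref{eq psi} and \eqref{eq pet} give, at $o$,
\begin{equation*}
\|\psi(\alpha^{\otimes k}\otimes t^{-1})\|=(2\pi)^{-ngq}\,2^{ngq}=\pi^{-ngq}.
\end{equation*}

On the other hand, at $o$ the form $\alpha$ is the wedge product of the $l$ coordinates $\zeta_{\tau,\mu a}$. As $\lambda$ is principal, the form $\theta^l/l!$ has integral $\pm1$ over $\CA_o(\CC)$. By \eqref{eq unitary}, this means that $\left|\int\alpha\wedge\bar\alpha\right|=2^l$, that is, $\|\alpha\|_\Fal^2=\pi^{-l}$. Since $\|t\|=1$ and $kl=2ngq$, we get
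\begin{equation*}
\|\alpha^{\otimes k}\otimes t^{-1}\|=\pi^{-kl/2}=\pi^{-ngq}.
\end{equation*}
Thus $\psi$ is an isometry at $o$, and $o$ was arbitrary.
\end{proof}

\end{document}
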